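\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3truecm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}
\title[Competing frogs with unequal speeds]{Competing frogs with unequal speeds\\ do not coexist in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-type frog model with a random initial configuration of finite mean.
Active particles of type $i$ perform lazy random walks with jump probability $p_i$, and they pass their type on to the sleeping particles that they hit.
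We prove that on $\Z^2$, for every pair $p_1>p_2$, almost surely only one type wakes infinitely many particles,
provided that the slower type spreads in no direction at the maximal speed of the lattice.
The proviso cannot be dropped, and it holds whenever there is on average at most one particle per site.
In that case coexistence is therefore possible if and only if $p_1=p_2$.
The proof turns deviation bounds for the first passage time into a modulus of smoothness for the time constant,
and then into flatness of the front at all scales.
For $d\geq3$ we obtain the same conclusion under a smoothness assumption on the time constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $d\geq2$, and write $|\cdot|$ for the $\ell^1$-norm on $\R^d$.
Place $\omega(x)$ frogs on each site $x\in\Z^d$, where the $\omega(x)$ are i.i.d.\ with $0<E[\omega(0)]<\infty$.
Let $\cI:=\{x:\omega(x)\geq1\}$, and let $x^*$ be the site of $\cI$ nearest to $x$, ties being broken in a translation invariant way.
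For $0<p\leq1$, a \emph{$p$-lazy walk} jumps at each time step to a uniformly chosen neighbor with probability $p$, and is idle otherwise.
Give the frogs independent $p$-lazy walks, and let $\tau_p(x,y)$ be the first time at which one of the frogs from $x$ visits $y$
(infinite if $x\notin\cI$).
The \emph{first passage time} and the \emph{time constant} are
\begin{align*}
T_p(x,y):=\inf_{x=x_0,\dots,x_k=y}\ \sum_{j=0}^{k-1}\tau_p(x_j,x_{j+1}),\qquad
\mu_p(x):=\lim_{k\to\infty}\frac{E[T_p(0^*,(kx)^*)]}{k}.
\end{align*}
The time constant extends to a norm with $\mu_p\geq|\cdot|$ and with the symmetries of the lattice.
Its unit ball is the asymptotic shape of the set of visited sites \cite{AMP,AMPR,DHL}.

The \emph{two-type frog model} was introduced by Deijfen--Hirscher--Lopes~\cite{DHL}.
Fix $p_1,p_2\in(0,1]$ and $z_0\neq0$, and condition on $0,z_0\in\cI$.
At time zero the frogs at $z_0$ are active with type~1, those at $0$ are active with type~2, and all others sleep.
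An active frog of type $i$ performs a $p_i$-lazy walk.
When a site is visited for the first time, it receives the type of its visitor, and its frogs wake up with that type.
If both types arrive together, one of them is selected by an arbitrary rule.
The rule may use independent randomness and the trajectories, up to that time, of the frogs woken earlier.
\emph{Coexistence} is the event that each type is given to infinitely many sites of $\cI$.

\subsection{Main results}
We use the following condition on $p$:
\begin{align}\label{eq:sub}
\mu_p(x)>|x|\qquad\text{for all }x\neq0.
\end{align}
It says that the asymptotic shape does not touch the boundary of the $\ell^1$-ball.
It holds whenever $p(1+E[\omega(0)])<2$, see Lemma~\ref{lem:first}.

\begin{thm}\label{thm:main}
Let $d=2$ and $0<p_2<p_1\leq1$, and suppose that $p_2$ satisfies \eqref{eq:sub}.
Then coexistence has probability zero, for every $z_0$ and every tie-breaking rule.
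\end{thm}

Coexistence has positive probability when $p_1=p_2$ and $|z_0|=1$ \cite[Theorem~1.1]{DHL}.
This gives a complete answer for the one-frog-per-site and Bernoulli configurations, among others.

\begin{cor}
Let $d=2$, $E[\omega(0)]\leq1$ and $|z_0|=1$.
Then coexistence has positive probability if and only if $p_1=p_2$.
\end{cor}

Theorem~\ref{thm:main} follows from the next two results. The first concerns the one-type model.

\begin{thm}\label{thm:smooth}
Let $d=2$, and suppose that $p<1$ satisfies \eqref{eq:sub}.
Then there are constants $C,c>0$ such that for $|x|=1$ and $0<|y|\leq1/2$,
\begin{align}\label{eq:S}
\mu_p(x+y)+\mu_p(x-y)-2\mu_p(x)\leq C|y|\bigl(\log(1/|y|)\bigr)^{-c}.
\end{align}
\end{thm}

\begin{thm}\label{thm:cond}
Let $d\geq2$ and $0<p_2<p_1\leq1$.
If \eqref{eq:sub} and \eqref{eq:S} hold for $p=p_2$, then coexistence has probability zero.
\end{thm}

Some hypothesis like \eqref{eq:sub} is necessary.
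Indeed, Roy--Saha~\cite{RS} showed that any two jump probabilities allow coexistence if there are sufficiently many frogs per site.
We do not prove \eqref{eq:S} for $d\geq3$, so in those dimensions our result is conditional.
There \eqref{eq:S} would follow from any H\"older regularity of the normal vector of the asymptotic shape.

\subsection{Earlier literature}
The shape theorem for the frog model is due to Alves--Machado--Popov \cite{AMP}, and to \cite{AMPR} for random configurations.
Kubota~\cite{Kub} obtained large deviation and concentration bounds for the first passage time, and these are our starting point.
Later work includes sublinear variance \cite{CN}, the exact upper tail rate \cite{CKN2},
and the dependence of the time constant on the density of frogs \cite{CKN1,FK}.

Deijfen--Hirscher--Lopes \cite[Section~1.3]{DHL} conjectured that two types of frogs can coexist only if their asymptotic shapes agree.
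They pointed out the obstacle: the known arguments cannot exclude that the faster type survives on a vanishing fraction of the sites.
Theorem~\ref{thm:main} proves this part of their conjecture in the plane under \eqref{eq:sub}.
See \cite{DR} for the role of the initial sets and \cite{HK} for coexistence on $\Z$.

The question goes back to the two-type Richardson model of H\"aggstr\"om--Pemantle \cite{HP1}.
For that model they excluded coexistence outside an unspecified countable set of speed ratios \cite{HP2}, see also Garet--Marchand \cite{GM}.
Very recently, Amir--Elboim--Kozma \cite{AEK} removed the exceptional set for the Richardson model on $\Z^2$.
We do not use their result.
The frog model differs in that frogs cross the territory of the other type, the randomness of a site is not memoryless,
and the two types are not time changes of each other.

Differentiability of the planar time constant was obtained by OpenAI \cite{OAI} for first passage percolation with Gamma weights,
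and by Janjigian--Rassoul-Agha--Sepp\"al\"ainen \cite{JRS} for the corner growth model.
Two ingredients of Section~\ref{sect:smooth} appear in \cite{OAI}:
a corner makes fast crossings of a strip unlikely, and a change of measure produces fast crossings of very long strips.
We connect them by a descent through the scales, which yields the rate in \eqref{eq:S}.
Our proof of Theorem~\ref{thm:cond} needs such a rate.

\subsection{Organization of the paper}
Section~\ref{sect:pre} shows that the first passage time is within a power-saving error of the time constant,
simultaneously at all scales around most sites.
We call these sites good, and we show that no long path can avoid them.
We also prove that the faster type has a strictly larger shape.
Section~\ref{sect:smooth} contains the proof of Theorem~\ref{thm:smooth}. It is the only place where $d=2$ is used.

The difficulty in Theorem~\ref{thm:cond} is that the faster type might live forever at the bottom of a groove in the front of the slower type,
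where its speed only suffices to avoid being overtaken.
In Section~\ref{sect:flat} we deduce from \eqref{eq:S} that the front has no groove of more than bounded size near a good site.
In Section~\ref{sect:comp} we conclude that a surviving faster type gets infinitely many chances to win.
Each time it only needs one of its frogs to run a bounded distance in a straight line.

We write $B(z,r):=\{x\in\Z^d:|x-z|\leq r\}$.
The letters $c$ and $C$ denote positive constants that may change from line to line, while $C_0,C_1,\dots$ are fixed.
Unless stated otherwise, they depend only on $d$, $p_1$, $p_2$ and the law of $\omega(0)$.

\section{Preliminaries}\label{sect:pre}

\subsection{A coupling}
Fix $0<p_2<p_1\leq1$. (For Theorem~\ref{thm:smooth}, take $p_2=p$ and $p_1=1$.)
Give each frog a $p_2$-lazy walk, and attach an independent uniform mark in $(0,1)$ to each of its idle steps.
Let $\zeta_x$ consist of $\omega(x)$ and the walks and marks of the frogs at $x$. The $\zeta_x$ are i.i.d.
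The numbers of idle steps between jumps are geometric.
Hence deleting the idle steps with mark below $s$ produces a $p(s)$-lazy walk, where
\begin{align*}
p(s):=\frac{p_2}{1-s(1-p_2)}.
\end{align*}
Choose $s_1\in(0,1]$ with $p(s_1)=p_1$.
We use three timings of the same walks.
In timing~1 the idle steps with mark below $s_1$ are deleted, timing~2 is the original one, and in timing~3 each idle step lasts two units of time.
From now on $\tau_i$, $T_i$ and $\mu_i$ refer to timing $i$, and $T_i^*(x,y):=T_i(x^*,y^*)$.
We abbreviate $\tau:=\tau_2$, $T:=T_2$ and $\mu:=\mu_2$.
Note that $|x-y|\leq\tau_1(x,y)\leq\tau_2(x,y)\leq\tau_3(x,y)$.

A \emph{path} is a finite sequence $\pi=(x_0,\dots,x_k)$ of sites, and the pairs $(x_j,x_{j+1})$ are its \emph{legs}.
Put $T_i(\pi):=\sum_j\tau_i(x_j,x_{j+1})$ and $\Delta\pi:=x_k-x_0$.
A \emph{geodesic} is a path of distinct sites that attains $T_i(x_0,x_k)$.
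The \emph{trace} of $\pi$ is the connected set obtained by filling each leg with a shortest lattice path.
A leg $(x,y)$ with $x\in\cI$ is \emph{efficient} if $\tau_1(x,y)\leq T_3(x,y)$.
The legs of a geodesic are efficient, in each timing.

For each leg of a path $\pi$ with $T(\pi)<\infty$, choose a frog that attains $\tau$, and count its idle steps during the leg.
If $J(\pi)$ is the total count, then
\begin{align}\label{eq:J}
T_3(\pi)\leq T(\pi)+J(\pi).
\end{align}

\subsection{Deviation from the time constant}
For $p=1$, \cite[Proposition~2.4]{Kub} states that $P(T_p(0,x)\geq t\mid0\in\cI)$ decays stretched exponentially in $t$, uniformly for $t\geq C|x|$.
Given the walks without their idle steps, the time of a geodesic with $n$ jumps is, in each of our timings,
a sum of $n$ i.i.d.\ variables with exponential tails. Hence
\begin{align}\label{eq:tail}
P(T_3(0,x)\geq t\mid0\in\cI)\leq Ce^{-t^c},\qquad t\geq C_0|x|.
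\end{align}
In particular $E[T_i^*(0,x)^2]\leq C(1+|x|)^2$, and we may assume $\mu_3\leq C_0|\cdot|$.

Call $(z,r)$ \emph{regular} if the following hold for all $x,y\in B(z,r)$:
\begin{enumerate}
\item $|x^*-x|\leq r^{3/4}$.
\item If $x\in\cI$, then $|T_i(x,y)-\mu_i(y-x)|\leq r^{3/4}$ for $i=1,2,3$.
\item If the leg $(x,y)$ is efficient, then $|x-y|\leq r^{3/4}$.
\end{enumerate}
Since frogs move at speed at most one, this event depends only on the $\zeta_v$ with $v\in B(z,Cr)$.

\begin{prop}\label{prop:reg}
For all large $r$, $(0,r)$ is regular with probability at least $1-e^{-r^c}$.
\end{prop}
\begin{proof}
Let $n$ be large and $D:=n^{1/100}$.
Let $\mathcal{G}_n$ be the event that for all $x\in B(0,n^3)$ and $y\in\Z^d$,
\begin{gather*}
|x^*-x|\leq D,\qquad T_3(x,y)\leq C_0\max\{D,|x-y|\}\ \text{ if }x\in\cI,\\
\tau_1(x,y)>C_0|x-y|\ \text{ if }|x-y|>D.
\end{gather*}
Azuma's inequality and $E[\omega(0)]<\infty$ give $P(\tau_1(0,y)\leq C_0|y|)\leq Ce^{-c|y|}$.
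Together with \eqref{eq:tail}, this shows $P(\mathcal{G}_n)\geq1-e^{-n^c}$.
On $\mathcal{G}_n$, efficient legs starting in $B(0,n^3)$ have length at most $D$.
This settles (1) and (3).
Moreover, on $\mathcal{G}_n$ we have $|T_i(x,y)-T_i^*(x,y)|\leq2C_0D$ for $x\in\cI$ and $x,y\in B(0,n)$.
Indeed, $y$ can be reached from $y^*$, and $y^*$ can be reached from the last site before $y$ on a geodesic to $y$.
It remains to compare $T_i^*$ with $\mu_i$. Fix $i$ and put $g(x):=E[T_i^*(0,x)]$.

\smallskip\noindent{\bf Step 1.}
We show that
\begin{align}\label{eq:conc}
P\bigl(|T_i^*(0,x)-g(x)|>n^{3/5}\bigr)\leq e^{-n^c},\qquad|x|\leq n.
\end{align}
Let $\hat T$ be the passage time from $0$ to $x$ when only legs $(v,w)$ of length at most $D$ are allowed,
with cost $\min\{\tau_i(v,w),D^2\}$ if $v,w\in\cI$ and cost $D^2$ otherwise.
Then $\hat T\leq D^2n$, so an optimal path has at most $D^2n+1$ sites and stays in $B(0,D^2n)$.
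Changing one $\zeta_v$ changes the cost of that path by at most $2D^2$.
Talagrand's convex distance inequality \cite[Theorem~4.1.1]{Tal} therefore gives, for all $a$ and $b>0$,
\begin{align*}
P(\hat T\leq a)\,P(\hat T\geq a+b)\leq\exp\{-cb^2/(D^6n)\}.
\end{align*}
On $\mathcal{G}_n$, each allowed leg $(v,w)$ in that ball costs at least $T_i^*(v,w)$, and the geodesic from $0^*$ to $x^*$ uses only allowed legs.
Thus $T_i^*(0,x)\leq\hat T\leq T_i^*(0,x)+2D^2$.
Taking $b=n^{0.55}$, we see that $T_i^*(0,x)$ is within $2n^{0.55}$ of a constant, outside an event of probability $e^{-n^c}$.
The second moment bound lets us replace this constant by the mean, and \eqref{eq:conc} follows.

\smallskip\noindent{\bf Step 2.}
We bound $g-\mu_i$ by a convex hull argument in the spirit of Alexander~\cite{Ale}. Let
\begin{align*}
\nu_n(x):=\min\Bigl\{\sum_{y\in B(0,n)}c_yg(y):c_y\geq0,\ \sum_{y\in B(0,n)}c_yy=x\Bigr\}.
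\end{align*}
This function is convex and homogeneous. It decreases to $\mu_i$ as $n\to\infty$, because $g$ is subadditive.
The minimum is attained with at most $d$ nonzero coefficients. Rounding them down gives $g(x)\leq\nu_n(x)+Cn$.

Now let $n<|x|\leq n^2$. With positive probability, the following hold together:
$\mathcal{G}_n$ occurs, $T_i^*(0,x)\leq g(x)+|x|^{3/5}$,
and $T_i^*(v,w)\geq g(w-v)-n^{3/5}$ for all $v,w\in B(0,n^3)$ with $|v-w|\leq n$.
Cut the geodesic from $0^*$ to $x^*$ into pieces with displacements of length at most $n$, all but the last of length at least $n/2$.
There are at most $C|x|/n$ pieces, so
\begin{align*}
g(x)\geq\nu_n(x)-C|x|n^{-2/5}\geq(1-Cn^{-2/5})\nu_n(x).
\end{align*}
Hence $\nu_{n^2}\geq(1-Cn^{-2/5})\nu_n$, and iteration gives $\mu_i\geq(1-Cn^{-2/5})\nu_n$.
Choosing $n=\lceil|x|^{5/7}\rceil$, we obtain $0\leq g(x)-\mu_i(x)\leq C|x|^{5/7}$.
Since $5/7<3/4$, this and \eqref{eq:conc} prove (2) by a union bound.
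\end{proof}

\subsection{Good sites}
Let $L$ be large. A site $z$ is \emph{$L$-good} if $(z,2^k)$ is regular whenever $2^k\geq L$, and \emph{$L$-bad} otherwise.
Suppose that $z$ is within distance $L$ of an $L$-good site, and put $R:=\max\{L,|x-z|,|y-z|\}$.
Regularity at a dyadic scale comparable to $R$ gives
\begin{align}\label{eq:good}
\begin{split}
&|x^*-x|\leq CR^{3/4},\qquad|T_i^*(x,y)-\mu_i(y-x)|\leq CR^{3/4},\\
&|T_i(x,y)-\mu_i(y-x)|\leq CR^{3/4}\quad\text{if }x\in\cI,\\
&|x-y|\leq CR^{3/4}\quad\text{if }(x,y)\text{ is efficient}.
\end{split}
\end{align}
In particular, an efficient leg whose trace contains an $L$-good site has length at most $L$.

\begin{lem}\label{lem:animal}
Let $N_n(z)$ be the largest number of $L$-bad sites in a connected set that contains $z$ and has at most $n$ sites.
Then $E[N_n(z)]\leq\kappa(L)n$, where $\kappa(L)\to0$ as $L\to\infty$.
\end{lem}
\begin{proof}
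For i.i.d.\ Bernoulli variables with parameter $q$, the largest sum over such a set has mean at most $Cq^{1/d}n$ \cite[Theorem~2.3]{Mar}.
For given $r$, split $\Z^d$ into $Cr^d$ sublattices on each of which the events that $(v,r)$ is regular are independent.
Proposition~\ref{prop:reg} shows that we may take $\kappa(L)=\sum Cr^de^{-r^c/d}$, the sum being over dyadic $r\geq L$.
\end{proof}

\subsection{Idle steps}
We first verify the criterion given in the introduction.

\begin{lem}\label{lem:first}
If $p_2(1+E[\omega(0)])<2$, then $p_2$ satisfies \eqref{eq:sub}.
\end{lem}
\begin{proof}
A geodesic of duration $n$ from $0$ is described by an itinerary.
We choose a frog at $0$, and at each later time we either keep the current frog or switch to the $\ell$-th frog of the current site, which has not been used before.
Such a switch is possible with conditional probability $P(\omega(0)\geq\ell)$, and the sum of these numbers is $E[\omega(0)]$.
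For a fixed itinerary, the successive steps are those of a $p_2$-lazy walk.
To reach $x$, at least $|x|$ of the steps must go in one of $d$ prescribed directions. Therefore
\begin{align*}
P(T(0,x)\leq(1+\delta)|x|)\leq\sum_{|x|\leq n\leq(1+\delta)|x|}(1+E[\omega(0)])^n\binom{n}{|x|}\Bigl(\frac{p_2}{2}\Bigr)^{|x|}.
\end{align*}
For small $\delta>0$ this tends to zero as $|x|\to\infty$. By Proposition~\ref{prop:reg}, $\mu\geq(1+\delta)|\cdot|$.
\end{proof}

For the rest of the paper we assume that $p_2$ satisfies \eqref{eq:sub}. By compactness, $\mu\geq(1+c)|\cdot|$.
The next proof is a resampling argument of the type introduced by van den Berg--Kesten \cite{BK}.

\begin{prop}\label{prop:strict}
There is $c>0$ such that $\mu_1+c|\cdot|\leq\mu\leq\mu_3-c|\cdot|$.
\end{prop}
\begin{proof}
Let $\pi$ be a $T_3$-geodesic from $0^*$ to $x^*$, chosen by a fixed rule.
Fix $L$ large and then $K\geq L$ large.
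Call a site $v$ of $\pi$ \emph{improvable} if some later site $v'$ of $\pi$ satisfies $|v'-v|\leq2K$ and $T_3(v,v')\geq|v'-v|+3$.

With probability tending to one as $|x|\to\infty$, the trace of $\pi$ has at least $|x|/2$ sites and lies in a connected set of at most $C|x|$ sites containing $0$.
By Lemma~\ref{lem:animal}, with probability at least $1/2$ it thus contains $|x|/4$ sites $z$ that are $L$-good and satisfy $|z-x^*|>4K$.
For such a $z$, let $v$ be the starting site of a leg whose trace contains $z$, so that $|v-z|\leq L$.
Let $v'$ be the first later site with $|v'-v|\geq K$.
By \eqref{eq:good}, $|v'-v|\leq2K$ and
\begin{align*}
T_3(v,v')\geq(1+c)|v'-v|-CK^{3/4}\geq|v'-v|+3.
\end{align*}
Hence the expected number of improvable sites is at least $c|x|$.

Call $v$ \emph{costly} if a leg of $\pi$ starts at $v$ and every frog at $v$ is idle in its first step.
Suppose that $v$ is improvable, and resample $\zeta_v$.
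With probability at least $c(K)$, the site $v$ is still occupied, each of its frogs is idle exactly once before its first jump,
and its first frog then follows a shortest lattice path to $v'$ without idling.
In that case $T_3^*(0,x)$ strictly decreases, so every new geodesic has a leg starting at $v$.
Thus $P(v\text{ is costly})\geq cP(v\text{ is improvable})$.
Each costly site contributes at least one to $T_3(\pi)-T(\pi)$.
Summing over $v$ gives $E[T_3^*(0,x)]-E[T^*(0,x)]\geq c|x|$ for large $x$, which proves the second inequality.

Finally, by \eqref{eq:J}, a $T$-geodesic from $0^*$ to $x^*$ has at least $T_3^*(0,x)-T^*(0,x)$ idle steps.
In timing~1 each of them is deleted with probability $s_1$. Hence $\mu_1\leq\mu-s_1(\mu_3-\mu)$.
\end{proof}

\section{Smoothness of the time constant}\label{sect:smooth}
In this section $d=2$. For $|a|\leq1$ put
\begin{align*}
f(a):=\mu((1,a)),\qquad j_a(\theta):=\frac{f(a+\theta)+f(a-\theta)-2f(a)}{\theta},
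\end{align*}
where $f$ is defined by the same formula on all of $\R$. Since $f$ is convex and Lipschitz, $j_a$ is nondecreasing and bounded.

\begin{prop}\label{prop:contract}
There are $\eta,\theta_0\in(0,1/2)$ such that for all $|a|\leq1$ and $0<\theta\leq\theta_0$,
\begin{align*}
j_a(\theta^{150})\leq\max\{\theta,(1-\eta)j_a(\theta)\}.
\end{align*}
\end{prop}

\begin{proof}[\bf Proof of Theorem~\ref{thm:smooth}]
Iterating Proposition~\ref{prop:contract} gives $j_a(\theta_0^{150^k})\leq C(1-\eta)^k$.
By monotonicity, $j_a(\theta)\leq C(\log(1/\theta))^{-c}$ for $\theta\leq1/2$.
In \eqref{eq:S} we may assume that $y$ is small and, by symmetry, that $x=(x_1,ax_1)$ with $x_1>0$ and $|a|\leq1$.
Let $\theta:=|y_2-ay_1|/x_1\leq C|y|$.
By homogeneity, the left side of \eqref{eq:S} equals $x_1\theta j_a(\theta)+O(|y|^2)$, and the theorem follows.
\end{proof}

The rest of the section proves Proposition~\ref{prop:contract}. First fix an integer $n$ so large that $K:=\lceil4\log_2n\rceil$ satisfies
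\begin{align}\label{eq:nK}
K^22^{-K}\leq\frac1{48n^2},\qquad5K\leq\Bigl(\frac n5\Bigr)^{1/20},\qquad\text{and put }\eta:=\frac1{10^4Kn^2}.
\end{align}
Write $\theta=1/N$, with $N$ large, and suppose for a contradiction that
\begin{align*}
\sigma:=j_a(N^{-150})>\max\{1/N,(1-\eta)j_a(1/N)\}.
\end{align*}
All estimates below are uniform in $a$.

\subsection{Blocks}
Let $s_+$ and $s_-$ be the slopes of the chords of $f$ over $[a,a+N^{-150}]$ and $[a-N^{-150},a]$, so that $s_+-s_-=\sigma$.
For $z=(z_1,z_2)$ put $r(z):=z_2-az_1$, and define linear functionals by
\begin{align*}
\rho_\pm(z):=f(a)z_1+s_\pm r(z),\qquad t:=\frac{\rho_++\rho_-}2,\qquad h:=\frac{\rho_+-\rho_-}2=\frac\sigma2\,r.
\end{align*}
We use $(t,h)$ as coordinates. They satisfy $|t(z)|+|h(z)|\leq C|z|$ and $|z|\leq C(|t(z)|+N|h(z)|)$.
Each $s_\pm$ is a subgradient of $f$ at a point within $N^{-150}$ of $a$.
So $\rho_\pm$ is within $CN^{-150}$ of a subgradient of $\mu$, and
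\begin{align}\label{eq:support}
\rho_\pm(z)\leq\mu(z)+CN^{-150}|z|,\qquad z\in\R^2.
\end{align}
The slope of the chord over $[a,a+1/N]$ exceeds $s_+$ by at most $j_a(1/N)-\sigma\leq2\eta\sigma$, and similarly on the left.
By convexity,
\begin{align}\label{eq:steer}
\mu(z)\leq\rho_\pm(z)+4\eta|h(z)|\qquad\text{if }0\leq\pm r(z)\leq z_1/N.
\end{align}
For a path $\pi$, define the additive quantities
\begin{align*}
X(\pi):=T(\pi)-t(\Delta\pi),\qquad X_\pm(\pi):=T(\pi)-\rho_\pm(\Delta\pi)=X(\pi)\mp h(\Delta\pi).
\end{align*}

Let $\cU$ be the event that all sites of $B(0,N^{601})$ are $N$-good. Then $P(\cU)\to1$ as $N\to\infty$.
On $\cU$, geodesic legs starting in this ball have length at most $N$, and hence duration at most $C_1N$.
Call a path \emph{admissible} if its sites are distinct and occupied and all its legs have $\tau\leq C_1N$.
Choose $C_2$ such that $|t(z)|<C_2N$ whenever $|z|\leq C_1N$.

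A \emph{block of size $(m,w)$} is a set
\begin{align*}
\fB=\{z\in\Z^2:t_0\leq t(z)<t_0+m,\ |h(z)-h_0|\leq w\},\qquad t_0,h_0\in\R.
\end{align*}
We always assume that $N^{10}\leq w\leq N^{120}$ and $N^2w\leq m\leq N^{150}$.
The \emph{left end} and the \emph{right end} of $\fB$ are its parts with $t<t_0+C_2N$ and $t\geq t_0+m-C_2N$.
A \emph{crossing} is an admissible path in $\fB$ from the left end to the right end.
Let $Z(\fB)$ be the minimum of $X$ over the crossings, with $\min\emptyset=\infty$.
Let $\Lambda(\fB)$ be the maximum of zero and of the numbers $-X_\pm(\pi)$,
over both signs and all admissible paths $\pi$ in $\fB$ that start in the left end or finish in the right end.
Both variables depend only on $(\zeta_v)_{v\in\fB}$, and
\begin{align*}
Z(\fB)\geq-\Lambda(\fB),\qquad0\leq\Lambda(\fB)\leq Cm.
\end{align*}

If $\fB$ is cut into consecutive blocks $\fB_1,\dots,\fB_k$ of size $(m/k,w)$, then
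\begin{align}\label{eq:super}
Z(\fB)\geq\sum_{i=1}^kZ(\fB_i)-CkN.
\end{align}
To see this, take a crossing of $\fB$.
Stop it just before it first passes to the right of $\fB_i$, and keep the part after its last preceding visit to the left of $\fB_i$.
These parts are disjoint, occur in order, and cross the $\fB_i$.
Along a gap between two of them, $t$ increases by at most $2C_2N$, so $X\geq-2C_2N$ there.

\subsection{Fast pieces are rare}
\begin{lem}\label{lem:luck}
For large $N$, every block of size $(m,w)$ satisfies $E[\Lambda(\fB)]\leq110\eta w$.
\end{lem}
\begin{proof}
Let $\Lambda'(\fB)$ be defined like $\Lambda(\fB)$, but using only $X_+$ and only paths that start in the left end.
We string together $M:=N^{450}$ lattice translates $\fB_1,\fB_2,\dots$ of $\fB$, rounding $M$ up if necessary.
Put $x_0:=0$. Given $x_{k-1}$, place $\fB_k$ so that its parameters are
\begin{align*}
t_0=t(x_{k-1})+N^3w+O(1),\qquad h_0=h(x_{k-1})+4w+O(1).
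\end{align*}
Let $y_k$ and $x_k$ be the first and last sites of a path attaining $\Lambda'(\fB_k)$.
If $\Lambda'(\fB_k)=0$, let $y_k=x_k$ be a fixed site of the left end.
The block $\fB_k$ lies strictly above the earlier blocks in the coordinate $h$, and its position is determined by the variables in those blocks.
Hence the $\Lambda'(\fB_k)$ are i.i.d.\ copies of $\Lambda'(\fB)$.

The vector $y_k-x_{k-1}$ satisfies the condition in \eqref{eq:steer} with the sign $+$, and its $h$-coordinate is at most $6w$.
Since $w\geq N^{10}$, \eqref{eq:good} gives on $\cU$
\begin{align*}
T^*(x_{k-1},y_k)\leq\rho_+(y_k-x_{k-1})+24\eta w+C(N^3w)^{3/4}\leq\rho_+(y_k-x_{k-1})+25\eta w.
\end{align*}
Also $T^*(y_k,x_k)\leq\rho_+(x_k-y_k)-\Lambda'(\fB_k)$. Summing over $k$,
\begin{align*}
T^*(0,x_M)\leq\rho_+(x_M)+25\eta wM-\sum_{k=1}^M\Lambda'(\fB_k).
\end{align*}
On the other hand $|x_M|\leq CN^{600}$, so \eqref{eq:good} and \eqref{eq:support} give $T^*(0,x_M)\geq\rho_+(x_M)-CM$ on $\cU$.
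Thus the average of the $\Lambda'(\fB_k)$ is at most $26\eta w$ on $\cU$.
The standard deviation of this average is at most $Cm/\sqrt M\leq1$. Therefore $E[\Lambda'(\fB)]\leq27\eta w$.

For $X_-$ we move downwards instead of upwards.
For paths that finish in the right end we build the string backwards.
That is, for the sign $\pm$, the right end of each new block is placed at offset $(-N^3w,\mp4w)$ from the first site of the path chosen last.
The estimates are the same, and adding the four bounds proves the lemma.
\end{proof}

\subsection{Descent through the scales}
Call a block of size $(m,w)$ \emph{easy} if $P(Z(\fB)\leq w)\geq1/2$.

\begin{lem}\label{lem:descent}
Let $N$ be large, $5w/n\geq N^{10}$ and $m\geq N^3w$.
If some block of size $(m,w)$ is easy, then some block of size $(m/(nK),5w/n)$ is easy.
\end{lem}
\begin{proof}
Cut the easy block $\fB$ into $n$ blocks $\fB_i$ of size $(m/n,w)$.
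By Lemma~\ref{lem:luck} and Markov's inequality, $\sum_i\Lambda(\fB_i)\leq w/n$ with probability at least $1-110\eta n^2\geq3/4$.
In view of \eqref{eq:super}, with probability at least $1/4$ some $\fB_i$ has $\Lambda(\fB_i)\leq w/n$ and a crossing $\pi$ with $X(\pi)\leq2w/n$.
Split $\pi$ at any site into $\pi'$ and $\pi''$.
Then $X_\pm(\pi')\geq-w/n$ and $X(\pi'')\geq-w/n$, so
\begin{align*}
|h(\Delta\pi')|\leq X(\pi')+\frac wn=X(\pi)-X(\pi'')+\frac wn\leq\frac{4w}n.
\end{align*}
Put $w':=5w/n$. We have shown that $\pi$ crosses one of the $2n+1$ blocks of size $(m/n,w')$
that have the same $t$-range as $\fB_i$ and are centered at the heights $h_0+kw/n$, $|k|\leq n$.
There are at most $3n^2$ such blocks in all. So one of them, say $\fB'$, satisfies
\begin{align}\label{eq:thin}
P(Z(\fB')\leq w')\geq\frac1{12n^2}.
\end{align}

Cut $\fB'$ into $K$ blocks $\fB'_i$ of size $(m/(nK),w')$, and suppose that none is easy.
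By independence, at least three of them have $Z(\fB'_i)>w'$, except with probability $K^22^{-K}$.
Also $\sum_i\Lambda(\fB'_i)\leq w'$, except with probability $110K\eta$.
When both events occur, \eqref{eq:super} gives $Z(\fB')\geq3w'-w'-CKN>w'$.
By \eqref{eq:nK}, this contradicts \eqref{eq:thin}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:contract}]
We proceed in three steps.

\smallskip\noindent{\bf Step 1.}
The block of size $(N^{150},N^{120})$ with $t_0=h_0=0$ is easy.
Indeed, let $x$ be a lattice point nearest to the point with $t=N^{150}$ and $h=0$, and let $\pi$ be a geodesic from $0^*$ to $x^*$.
We have $\mu=t$ on the ray $\{h=0,t\geq0\}$.
So on $\cU$, \eqref{eq:good} and \eqref{eq:support} give $X(\pi)\leq N^{113}$, and $X_\pm(\pi')\geq-N^{113}$ for every subpath $\pi'$.
As in the preceding proof, $|h|\leq4N^{113}$ along $\pi$.
Hence $\pi$ contains a crossing of the block with $X\leq3N^{113}$.

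\smallskip\noindent{\bf Step 2.}
Apply Lemma~\ref{lem:descent} as long as $5w/n\geq N^{10}$.
Each application divides $w$ by $n/5$ and divides $m/w$ by $5K\leq(n/5)^{1/20}$.
Initially $m/w=N^{30}$, so $m/w\geq N^{30-110/20}\geq N^{24}$ throughout.
We end with an easy block $\fB$ such that
\begin{align*}
N^{10}\leq w\leq nN^{10},\qquad m\geq N^{24}w.
\end{align*}
After a lattice translation we may assume that $\fB\subset B(0,N^{151})$.

\smallskip\noindent{\bf Step 3.}
On $\cU\cap\{Z(\fB)\leq w\}$, let $\pi$ be an optimal crossing, chosen without looking at the marks.
By \eqref{eq:support}, $T(\pi)\leq\mu(\Delta\pi)+w+C$.
By \eqref{eq:good} and Proposition~\ref{prop:strict}, $T_3(\pi)\geq\mu(\Delta\pi)+cm$.
So \eqref{eq:J} gives $J(\pi)\geq cm$.

Delete all idle steps with mark below $s:=c_0(mwN^2)^{-1/2}$, where $c_0$ is a small constant.
The path $\pi$ remains admissible, and $X(\pi)$ decreases by at least a binomial variable with mean $sJ(\pi)\geq cc_0N^{11}$.
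This mean is much larger than $w$.
Hence, for the $p(s)$-lazy walks, $Z(\fB)\leq-w$ with probability at least $1/3$.

This event is determined by the numbers of frogs in $\fB$ and their first $C_1N$ steps, and $\fB$ has at most $CmwN$ sites.
The relative entropy of a $p(s)$-lazy step with respect to a $p_2$-lazy step is at most $Cs^2$, because $0<p_2<1$.
So the total relative entropy is at most $CE[\omega(0)]mwN^2s^2\leq Cc_0^2$.
For small $c_0$, Pinsker's inequality shows that $P(Z(\fB)\leq-w)\geq1/4$ for the original walks.
Then $E[\Lambda(\fB)]\geq w/4$, which contradicts Lemma~\ref{lem:luck}.
\end{proof}

\section{Flatness of the front}\label{sect:flat}
From now on $d\geq2$ is arbitrary, and we assume that $\mu$ satisfies \eqref{eq:S}.
The following statement is deterministic.
Its proof compares the directions of a geodesic at successive scales, as in Newman's straightness argument \cite{New},
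but it follows supporting functionals and needs no curvature assumption.

\begin{prop}\label{prop:flat}
For every $\epsilon>0$ and every large $L$ there is $L'$ with the following property.
If $0\in\cI$ and $z$ is within distance $L$ of an $L$-good site, then for all $y\in\Z^d$,
\begin{align*}
T(0,y)\geq T(0,z)+\mu(y)-\mu(z)-\epsilon|y-z|-L'.
\end{align*}
\end{prop}
\begin{proof}
Let $\|\cdot\|$ be the norm dual to $|\cdot|$.
Suppose that $\rho,\rho'\leq\mu$ are linear functionals with $\rho(x),\rho'(x)\geq\mu(x)-b|x|$ for some $x\neq0$ and $0<b\leq1/4$. Then
\begin{align}\label{eq:dual}
\|\rho-\rho'\|\leq C(\log(1/b))^{-c}.
\end{align}
To see this, normalize $|x|=1$ and apply \eqref{eq:S} to $\rho(x+v)+\rho'(x-v)\leq\mu(x+v)+\mu(x-v)$ for all $v$ with $|v|=\sqrt b$.

Let $H\geq L$ be large, and put $R_0:=\max\{H,|y-z|\}$ and $R_{j+1}:=R_j^{6/5}$. Note that $R_{j+1}^{3/4}=R_j^{9/10}$.
We prove the inequality with the error $\epsilon R_0$, so that $L'=\epsilon H$ will do.
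If $|y|\leq2R_1$, it follows directly from \eqref{eq:good}, whose errors are then at most $CR_0^{9/10}$.

Otherwise let $k\geq1$ be maximal with $2R_k<|y|$, and fix a geodesic from $0$ to $y$.
For $1\leq j\leq k$, let $y_j$ be its first site in $B(y,R_j)$, and put $y_{k+1}:=0$.
We have $|y-y_j|\geq R_j/2$.
Otherwise the leg ending at $y_j$ would have a length $\ell\geq R_j/2$ and both ends in $B(z,4\ell)$, contrary to \eqref{eq:good}.
Let $\rho_j$ be a subgradient of $\mu$ at $y-y_j$.

For $1\leq j\leq k$ we have $T(y_{j+1},y)=T(y_{j+1},y_j)+T(y_j,y)$, and the three sites lie in $B(z,3R_{j+1})$. Hence \eqref{eq:good} gives
\begin{align*}
\rho_{j+1}(y-y_j)\geq\mu(y-y_{j+1})-\mu(y_j-y_{j+1})\geq\mu(y-y_j)-CR_j^{9/10}.
\end{align*}
By \eqref{eq:dual}, $\|\rho_{j+1}-\rho_j\|\leq C((6/5)^j\log H)^{-c}$.
Let $\rho_0$ be a subgradient of $\mu$ at $z-y_1$.
Then $\rho_0(y-y_1)\geq\mu(y-y_1)-CR_0$, so the same bound holds for $j=0$.
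The bounds are summable in $j$, and therefore $\|\rho_{k+1}-\rho_0\|\leq\epsilon/2$ if $H$ is large.

Finally, since $y_1$ lies on the geodesic to $y$,
\begin{align*}
T(0,y)-T(0,z)&\geq T(y_1,y)-T(y_1,z)\geq\mu(y-y_1)-\mu(z-y_1)-CR_0^{9/10}\\
&\geq\rho_0(y-z)-CR_0^{9/10}\geq\rho_{k+1}(y-z)-\epsilon R_0.
\end{align*}
As $\rho_{k+1}$ is a subgradient at $y$, we have $\rho_{k+1}(y-z)\geq\mu(y)-\mu(z)$.
\end{proof}

\section{Absence of coexistence}\label{sect:comp}
This section proves Theorem~\ref{thm:cond}.
We work on the event $\{0,z_0\in\cI\}$ and let the frogs of a site of type $i$ follow their walks in timing $i$.
This constructs the two-type model, because $\zeta_x$ is not used before $x$ is visited.
Call sites of type~1 \emph{fast} and sites of type~2 \emph{slow}, and let $a(x)$ be the time of the first visit to $x$.
Each site $y\neq0,z_0$ of type $i$ has a \emph{parent} $x$ of type $i$ with $a(y)=a(x)+\tau_i(x,y)$.
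Following parents defines the \emph{ancestral line} of $y$.
Since $\tau_1\leq\tau$,
\begin{align}\label{eq:a}
a(y)\leq a(x)+T(x,y),\qquad a(y)\leq T(0,y),\qquad a(y)=T(0,y)\ \text{ if $y$ is slow}.
\end{align}
The first inequality shows that the legs of ancestral lines are efficient.

By Proposition~\ref{prop:strict} we can fix $\delta\in(0,1/4)$ with $|\cdot|\leq\mu_1\leq(1-4\delta)\mu$. Put
\begin{align*}
\epsilon_0:=\delta/3,\qquad C_3:=2(C_0+2),\qquad\epsilon:=\epsilon_0/(2C_3+1).
\end{align*}
Fix a large $L$, and let $L'$ be given by Proposition~\ref{prop:flat}.

For $n\geq1$, let $A_n:=\{x:a(x)\leq n-1\}$.
Let $\cF_n$ be generated by the variables $\zeta_x$, $x\in A_n$, and by the visiting times, types and tie-breaking decisions up to time $n$.
Given $\cF_n$, the variables $\zeta_x$, $x\notin A_n$, are i.i.d.\ with their original law.
For $y\neq0$ put
\begin{align*}
\Phi_y(x):=\mu(x)-\mu(y)-\epsilon|x-y|-L'.
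\end{align*}
We say that $n$ is a \emph{launch time} if there is a fast site $y$ with $a(y)=n$ such that
\begin{align}
a(x)+\tau(x,z)&\geq n+\Phi_y(z)&&\text{for all slow }x\in A_n\text{ and all }z\notin A_n,\label{eq:P1}\\
\Phi_y(x)&\leq0&&\text{for all }x\in A_n.\label{eq:P2}
\end{align}
This event belongs to $\cF_n$.
Let $W$ be the event that only finitely many sites of $\cI$ are slow.

\begin{lem}\label{lem:exist}
Outside an event of probability at most $2\kappa(L)$, if there are infinitely many fast sites, then there are infinitely many launch times.
\end{lem}

\begin{lem}\label{lem:launch}
There is $c_L>0$ such that $P(W\mid\cF_n)\geq c_L$ on the event that $n$ is a launch time.
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cond}]
Every site is visited eventually, so $W$ is measurable with respect to $\sigma(\bigcup_n\cF_n)$.
By L\'evy's zero-one law, $P(W\mid\cF_n)\to0$ almost surely outside $W$.
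By Lemma~\ref{lem:launch}, there are almost surely only finitely many launch times outside $W$.
Lemma~\ref{lem:exist} then shows that coexistence has probability at most $2\kappa(L)/P(0,z_0\in\cI)$. Let $L\to\infty$.
\end{proof}

It remains to prove the two lemmata.

\begin{proof}[\bf Proof of Lemma~\ref{lem:exist}]
By Lemma~\ref{lem:animal}, Markov's inequality and Fatou's lemma,
$N_k(z_0)\leq k/2$ for infinitely many $k$, outside an event of probability at most $2\kappa(L)$.
Assume this, and suppose that there are infinitely many fast sites.
The traces of their ancestral lines contain arbitrarily large connected sets through $z_0$, and hence infinitely many $L$-good sites.
The legs of these lines are efficient. So there are fast sites $x$, with $|x|$ arbitrarily large, within distance $L$ of an $L$-good site.

Fix such an $x$. Among the finitely many fast sites $y$ with $a(y)\leq a(x)$, choose one that maximizes $\mu(y)-\epsilon|y-x|$, and put $n:=a(y)$.
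Since $x$ is a candidate, $\mu(y)\geq\mu(x)+\epsilon|y-x|$.
In particular $n\geq|y-z_0|$ is large when $|x|$ is.
Proposition~\ref{prop:flat} and \eqref{eq:a} give, for every site $z$,
\begin{align*}
T(0,z)\geq a(x)+\mu(z)-\mu(x)-\epsilon|z-x|-L'\geq n+\Phi_y(z).
\end{align*}
If $v\in A_n$ is slow, then $a(v)+\tau(v,z)\geq T(0,z)$, which proves \eqref{eq:P1}.
Also $T(0,v)=a(v)\leq n$, which proves \eqref{eq:P2} for $v$.
If $v\in A_n$ is fast, then $\mu(v)-\epsilon|v-x|\leq\mu(y)-\epsilon|y-x|$ by the choice of $y$, and \eqref{eq:P2} follows from the triangle inequality.
\end{proof}

For Lemma~\ref{lem:launch} we need routes along which the fast type can overtake the slow type in all directions.
As in \cite{HP2}, we use spirals.

\begin{lem}\label{lem:spiral}
Let $R$ be large, and let $v\in\cI\setminus\{0\}$ be within distance $R$ of an $R$-good site.
For all but finitely many $w\in\cI$, there is a path $v=v_0,\dots,v_k=w$ such that
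\begin{align}\label{eq:spiral}
\sum_{l<j}\tau_1(v_l,v_{l+1})<R+\mu(v_j)-\mu(v)-\epsilon_0|v_j-v|,\qquad0\leq j\leq k.
\end{align}
\end{lem}
\begin{proof}
Put $S:=\mu(w)-\mu(v)$. Since $d\geq2$, any two points of the unit sphere of $\mu$ are joined on it by a curve of bounded length.
So, if $S$ is large, we can move a point $e(s)$ on this sphere from $v/\mu(v)$ at $s=0$ to $w/\mu(w)$ at $s=S$,
with $\mu$-speed at most $\delta/(\mu(v)+s)$.
The curve $\gamma(s):=(\mu(v)+s)e(s)$ runs from $v$ to $w$ with $\mu$-speed at most $1+\delta$.

Let $b>0$ be a small constant. Put $s_0:=0$, $Q_i:=R+s_i$ and $s_{i+1}:=\min\{S,s_i+bQ_i\}$.
Let $x_i:=u_i^*$, where $u_i$ is a lattice point nearest to $\gamma(s_i)$.
Join consecutive sites $x_i$ by $T_1$-geodesics.
If $R$ is large in terms of $b$, then \eqref{eq:good} gives $|x_i-\gamma(s_i)|\leq CQ_i^{3/4}\leq bQ_i$ and
\begin{align*}
T_1(x_i,x_{i+1})\leq(1-4\delta)(1+\delta)bQ_i+CQ_i^{3/4}\leq(1-2\delta)bQ_i.
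\end{align*}
Consider a site $x$ of the geodesic from $x_i$ to $x_{i+1}$.
It is reached within time $(1-2\delta)s_i+bQ_i$, and $|x-x_i|\leq bQ_i$.
Hence $\mu(x)-\mu(v)\geq s_i-2C_0bQ_i$ and $|x-v|\leq3Q_i$.
At $x$, the right side of \eqref{eq:spiral} therefore exceeds the left side by at least
\begin{align*}
R+2\delta s_i-\bigl((2C_0+1)b+3\epsilon_0\bigr)Q_i\geq\bigl(\delta-(2C_0+1)b\bigr)Q_i,
\end{align*}
which is positive for small $b$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:launch}]
Condition on $\cF_n$, let $y$ satisfy \eqref{eq:P1} and \eqref{eq:P2}, and write $A:=A_n$.
Define $\tilde\zeta$ by replacing the variables on $A\cup\{y\}$ with independent copies.
Then $\tilde\zeta$ is an i.i.d.\ configuration, independent of $\zeta_y$.
Let $\tilde T$ be its passage time in timing~2.
Fix $L''$ such that a given site is $L''$-good with probability at least $3/4$.
Let $K$ be a large constant. In this proof $C$ may depend on $L'$ and $L''$, but not on $K$.

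Let $u$ be a lattice point nearest to $y+Ky/\mu(y)$, and let $v$ be the site $u^*$ computed in $\tilde\zeta$.
Consider the event that $y$ and $u$ are $L''$-good in $\tilde\zeta$, that $y\in\cI$,
and that in timing~1 the first frog at $y$ follows a shortest lattice path to $v$ without idling.
When $u$ is $L''$-good, we have
\begin{align}\label{eq:v}
\mu(v)\geq\mu(y)+K-C,\qquad|v-y|\leq(1-4\delta)K+C.
\end{align}
So the event has conditional probability at least
$c_L:=\frac12P(0\in\cI)(p_1/(2d))^{K+C}$.
We show that it implies $W$.

\smallskip\noindent{\bf Step 1.}
Let $w\notin A$ be slow, and let $z$ be the first site outside $A$ on its ancestral line.
By \eqref{eq:P1}, $a(z)\geq n+\max\{0,\Phi_y(z)\}$.
From $z$ onwards the line avoids $A\cup\{y\}$. Since $y$ is $L''$-good in $\tilde\zeta$,
\begin{align*}
a(w)-a(z)\geq\tilde T(z,w)\geq\mu(w-z)-\epsilon|z-y|-\epsilon|w-y|-C.
\end{align*}
If $|z-y|\geq C_3|w-y|$, the right side is at least $\mu(w-y)-C$, and we use $a(z)\geq n$.
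Otherwise we use $a(z)\geq n+\Phi_y(z)$ and $\mu(z)+\mu(w-z)\geq\mu(w)$.
In both cases,
\begin{align*}
a(w)\geq n+\mu(w)-\mu(y)-\epsilon_0|w-y|-C.
\end{align*}
Put $n':=n+|v-y|$ and $R:=\delta K$. For large $K$, \eqref{eq:v} turns this into
\begin{align}\label{eq:barrier}
a(w)\geq n'+R+\mu(w)-\mu(v)-\epsilon_0|w-v|\qquad\text{for all slow }w\notin A.
\end{align}

\smallskip\noindent{\bf Step 2.}
For $x\in A\cup\{y\}$ we have $\Phi_y(x)\leq0$. Together with \eqref{eq:v}, this gives for large $K$
\begin{align}\label{eq:behind}
R+\mu(x)-\mu(v)-\epsilon_0|x-v|\leq(\delta+\epsilon-1)K+C<0.
\end{align}
Apply Lemma~\ref{lem:spiral} to $v$ and $R$ in the configuration $\tilde\zeta$, and let $(v_j)$ be one of the resulting paths.
By \eqref{eq:spiral} and \eqref{eq:behind}, it avoids $A\cup\{y\}$. So its legs have the same durations in $\zeta$.

The frog from $y$ gives $a(v_0)\leq n'$.
If $v_0,\dots,v_{j-1}$ are fast, then $a(v_j)\leq n'+\sum_{l<j}\tau_1(v_l,v_{l+1})$.
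By \eqref{eq:spiral}, this is strictly smaller than the bound \eqref{eq:barrier}, so $v_j$ is fast.
By induction, every site of the path is fast.
Since $\zeta$ and $\tilde\zeta$ differ at finitely many sites, all but finitely many sites of $\cI$ are fast, and $W$ occurs.
\end{proof}

\end{document}
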